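\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\CCn}{\mathfrak{C}_n}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BF}{\mathrm{BF}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Recognising the conjugate subgroups and overgroups of $V_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Donoven and Olukoya showed that synchronizing transducers conjugate the Higman--Thompson group $V_n$ to subgroups of the form $V_{\sim_A}$ and to overgroups of the form $V_n(T)$. They asked which groups of these forms are isomorphic to $V_n$. For the subgroups, the answer is given by a determinant. For a synchronous transducer $T$, we show that $V_n(T)\cong V_n$ exactly when the automaton group of $T$ is finite and each of its elements has an open set of fixed points. We also give a criterion for arbitrary self-similar groups. For asynchronous transducers we show that the question is undecidable, even for the group generated by $V_n$ and one rational involution.
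\end{abstract}

\section{Introduction}

The Higman--Thompson group $V_n$, $n\ge2$, acts on the Cantor space $\CCn$ of infinite words over $X_n=\{0,\dots,n-1\}$ by replacing prefixes \cite{Hig}. Its automorphisms are induced by bi-synchronizing transducers \cite{BCMNO}. In \cite{DO}, Donoven and Olukoya consider a synchronizing transducer $T_{q_0}$ whose inverse $S$ need not be synchronizing. Their main theorems state that
\begin{equation}\label{eq:DO}
V_n^{T_{q_0}}=V_{\sim_A}\qquad\text{and}\qquad V_n^{T_{q_0}^{-1}}=V_n(TS).
\end{equation}
Here $A$ is the automaton underlying $S$, and elements of $V_{\sim_A}$ exchange only prefixes which lead to the same state of $A$. Elements of $V_n(TS)$ may act on suffixes by states of $TS$.

This paper treats the converse problem, posed in Questions 1 and 5 of \cite{DO}: given an arbitrary automaton $A$ or transducer $T$, is $V_{\sim_A}$ or $V_n(T)$ a copy of $V_n$?

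We start with subgroups. Let $M_A$ be the matrix whose $(p,q)$ entry counts the letters taking the state $p$ of $A$ to the state $q$. Call a state \emph{recurrent} if some non-empty word takes it to itself.

\begin{theorem}\label{thm:sub}
Let $A$ be a finite automaton over $X_n$ whose states are all accessible from the start state. The following are equivalent.
\begin{enumerate}[label=(\arabic*)]
\item $V_{\sim_A}\cong V_n$.
\item $V_{\sim_A}=V_n^{T_{q_0}}$ for an invertible synchronizing transducer $T_{q_0}$.
\item The recurrent states of $A$ are accessible from one another, and $\det(I-M_A)=1-n$.
\end{enumerate}
\end{theorem}

The groups $V_{\sim_A}$ were related to shifts of finite type by Belk, Bleak, Quick and Skipper \cite{BBQS} for $n=2$, and in greater generality by Matui \cite{Mat26}. From that point of view Theorem~\ref{thm:sub} is a short application of the classification theorem of Matsumoto and Matui \cite{MM}. Our main results concern overgroups, where no shift of finite type is given in advance.

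If $T$ is synchronous, then $V_n(T)$ is the Nekrashevych group $V_n(G)$ \cite{Nek} of the self-similar group $G=\mathcal G(T)$ generated by the states of $T$. The closest earlier result deals with a subgroup $G\le S_n$ acting in the same way on every letter of a word. Bleak, Donoven and Jonu\v{s}as \cite{BDJ} proved that in this case $V_n(G)\cong V_n$ if and only if $G$ is semiregular, the necessity being due to Farley and Hughes \cite{FH}. Equation~\eqref{eq:DO} gives further examples. The next theorem covers all self-similar groups, whether or not they are finitely generated or finite state.

\begin{theorem}\label{thm:sync}
Let $G$ be a self-similar group over $X_n$. The following are equivalent.
\begin{enumerate}[label=(\arabic*)]
\item $V_n(G)\cong V_n$.
\item $V_n(G)=V_n^{T_{q_0}^{-1}}$ for an invertible, synchronous, synchronizing transducer $T_{q_0}$.
\item There is a finite self-similar subgroup $K\le G$, each element of which has an open set of fixed points in $\CCn$, such that every $g\in G$ has all its sufficiently deep sections in $K$.
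\end{enumerate}
If $G$ is finitely generated, these conditions hold if and only if $G$ is finite and each of its elements has an open set of fixed points.
\end{theorem}

For asynchronous transducers there is no effective criterion at all.

\begin{theorem}\label{thm:undec}
Fix $n\ge2$. There is no algorithm which, given a finite transducer $T_{q_0}$ inducing an involution $f$ of $\CCn$, decides whether $\gen{V_n,f}\cong V_n$. Nor is there an algorithm which decides whether $V_n(T)\cong V_n$.
\end{theorem}

The groups $\gen{V_n,f}$ are given by explicit generators and have uniformly solvable word problem, so this is not an instance of the Adian--Rabin theorem. Several problems about transducers, such as the order problem, are already known to be undecidable \cite{BB,Gil}. The additional difficulty here lies in the positive instances. When a computation halts, we must produce a homeomorphism which conjugates the whole group onto $V_n$.

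Section~\ref{sec:prelim} fixes notation and states the results we quote. Section~\ref{sec:cond} contains three general facts about conjugators. Theorem~\ref{thm:sub} is proved in Section~\ref{sec:sub}. In Section~\ref{sec:over} we prove Theorem~\ref{thm:sync} and develop a tool for the asynchronous case, which Section~\ref{sec:tiles} uses to prove Theorem~\ref{thm:undec}. Section~\ref{sec:open} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

We follow the notation of \cite{DO,GNS}. Maps act on the right, $h^g=g^{-1}hg$, and $H(\CCn)$ is the homeomorphism group of $\CCn$. The \emph{cone} $[\alpha]$ is the set of infinite words with prefix $\alpha$. A \emph{prefix replacement} is a map $\alpha\chi\mapsto\beta\chi$. The group $V_n$ is generated by the \emph{swaps}, which exchange two disjoint cones by prefix replacements. It is finitely generated, and its non-trivial normal subgroups have index at most two \cite{Hig}.

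Transducers $T=\gen{X_n,Q,\pi,\lambda}$ are finite, and $T_q$ is the map induced from the state $q$. Such maps, possibly between different alphabets, are \emph{rational}. A transducer is \emph{synchronous} if it writes one letter for each letter it reads. An automaton or transducer is \emph{synchronizing} if, for some $k$, the state reached on reading any word of length $k$ depends only on that word.

The \emph{local action} $h_\alpha$ of an injective continuous map $h$ is defined by $(\alpha\chi)h=\delta\,(\chi h_\alpha)$, where $\delta$ is the longest common prefix of $[\alpha]h$. The map $h$ is rational exactly when it has finitely many local actions, and these are then the states of its minimal transducer. Products and inverses of rational homeomorphisms are rational and computable, and equality of rational maps is decidable \cite{GNS}.

Let $A=\gen{X_n,Q,\pi,q_0}$ be an automaton. The group $V_{\sim_A}$ consists of the homeomorphisms which are locally of the form $\alpha\chi\mapsto\beta\chi$ with $\pi(\alpha,q_0)=\pi(\beta,q_0)$. The collapsing procedure of \cite{DO} does not alter this group.

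A group $G$ of automorphisms of the rooted tree $X_n^*$ is \emph{self-similar} if it contains the \emph{sections} $g|_\alpha$ of its elements, defined by $(\alpha\chi)g=(\alpha g)(\chi\,g|_\alpha)$. The group $V_n(G)$ consists of the homeomorphisms which are locally of the form $\alpha\chi\mapsto\beta(\chi g)$ with $g\in G$.

Now let $T$ be a transducer whose states are injective with clopen image, one of them inducing the identity. A \emph{completion} of $T$ is a homeomorphism which has the form $\alpha\chi\mapsto\beta(\chi T_q)$ on each cone $[\alpha]$ of some partition of $\CCn$. As in \cite{DO}, $V_n(T)$ is the group generated by the completions of $T$.

By a \emph{Markov shift} we mean an infinite irreducible one-sided shift of finite type $\Omega$, with shift map $\sigma$. It is conjugate to the space $\Omega_E$ of infinite paths in a finite strongly connected graph $E$ which is not a cycle \cite{LM}. We write $\V_\Omega$ for the groupoid of germs generated by the local homeomorphism $\sigma$. Its elements are germs of prefix replacements. For a homeomorphism $g$ of $\Omega$, let $\V_\Omega(g)$ be the groupoid generated by $\V_\Omega$ and the germs of $g$. If $\Omega=\CCn$ we write $\V_n$ and $\V_n(g)$. Thus $\V_n$ is the set of germs of elements of $V_n$, and a homeomorphism lies in $V_n$ exactly when its germs lie in $\V_n$. For a clopen set $U$, we write $\V_\Omega|U$ for the germs with source and target in $U$. A homeomorphism \emph{carries} one groupoid of germs to another if it does so by conjugation.

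We need two invariants. If $M_E$ is the adjacency matrix of $E$, then
\begin{equation}\label{eq:zeta}
P_\Omega(t):=\det(I-tM_E)=\exp\Big(-\sum_{k\ge1}\frac{t^k}{k}\,\#\{\chi\in\Omega:\chi\sigma^k=\chi\}\Big).
\end{equation}
Define an operator $L$ on the group $C(\Omega,\Z)$ of continuous integer valued functions by
\[
(L\varphi)(\chi)=\sum_{a\,:\,a\chi\in\Omega}\varphi(a\chi).
\]
The \emph{Bowen--Franks group} $\BF(\Omega)$ is the cokernel of $1-L$. A clopen set has a \emph{class} in $\BF(\Omega)$, namely that of its indicator function. Homeomorphisms between clopen sets with germs in $\V_\Omega$ preserve classes.

\begin{lemma}\label{lem:compute}
Let $C_0\le C(\Omega,\Z)$ be finitely generated and $L$-invariant. Suppose that every function is mapped into $C_0$ by some power of $L$. Then $1-L$, acting on $C_0$, has determinant $P_\Omega(1)$ and cokernel $\BF(\Omega)$.
\end{lemma}
\begin{proof}
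The operator $L$ is locally nilpotent on $C(\Omega,\Z)/C_0$, so $1-L$ is bijective there. This gives the cokernel. Any two such subgroups give the same determinant, as one sees by comparing each with their sum. The indicator functions of the initial vertices in $\Omega_E$ span one such subgroup, on which $L$ has matrix $M_E$.
\end{proof}

In particular $\BF(\Omega)$ has order $|P_\Omega(1)|$ when this number is non-zero. Also $P_{\CCn}(1)=1-n$ and $\BF(\CCn)=\Z/(n-1)$, where every cone has class $1$.

We quote three theorems.

\begin{theorem}[Matsumoto and Matui {\cite[Section 3]{MM}}, {\cite[Theorem 6.2]{Mat15}}]\label{thm:MM}
Let $U\subseteq\Omega$ and $U'\subseteq\Omega'$ be non-empty clopen subsets of Markov shifts. There is a homeomorphism $U\to U'$ carrying $\V_\Omega|U$ onto $\V_{\Omega'}|U'$ if and only if $P_\Omega(1)=P_{\Omega'}(1)$ and some isomorphism $\BF(\Omega)\to\BF(\Omega')$ takes the class of $U$ to that of $U'$.
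\end{theorem}

A subgroup of $H(\CCn)$ is \emph{locally dense} if, for every open set $U$ and every $\chi\in U$, the orbit of $\chi$ under the elements supported in $U$ is somewhere dense. Every overgroup of $V_n$ is locally dense.

\begin{theorem}[Rubin \cite{Rub}]\label{thm:rubin}
Every isomorphism between locally dense subgroups of $H(\CCn)$ is conjugation by an element of $H(\CCn)$.
\end{theorem}

A \emph{Wang tile} is a unit square with coloured sides. In a tiling, translates of the tiles meet along whole sides of equal colour. A finite set of tiles is \emph{$4$-way deterministic} if any two adjacent sides of a tile determine it.

\begin{theorem}[Lukkarila \cite{Luk}]\label{thm:luk}
It is undecidable whether a $4$-way deterministic set of Wang tiles admits a tiling of the plane.
\end{theorem}

\section{Conditions on conjugators and the group generated by \texorpdfstring{$V_n$ and $f$}{Vn and f}}\label{sec:cond}

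For full shifts the following lemma is contained in \cite{BCMNO}; see also the discussion in \cite{Gol}. We need it for Markov shifts, so we give the argument.

\begin{lemma}\label{lem:rational}
Let $h:U\to U'$ be a homeomorphism between clopen subsets of Markov shifts which carries $\V_\Omega|U$ into $\V_{\Omega'}|U'$. Then $h$ is rational. If $U=U'=\CCn$, then its minimal transducer is synchronizing.
\end{lemma}
\begin{proof}
Conjugacies of shifts are rational, so we may assume that $\Omega$ and $\Omega'$ are path spaces. Suppose that $\alpha$ and $\beta$ end at the same vertex and that $[\alpha],[\beta]\subseteq U$. The map $(\alpha\chi)h\mapsto(\beta\chi)h$ is locally a prefix replacement. By compactness, $h_{\alpha\gamma}=h_{\beta\gamma}$ for all sufficiently long $\gamma$.

Choose $\ell$ so that $U$ is a union of cones of length $\ell$, and so that every vertex is the end of a path $\beta$ with $[\beta]\subseteq U$ and $|\beta|\le\ell$. Apply the previous paragraph to the finitely many $\alpha$ of length $\ell+1$. It shows that the local action at any sufficiently long path equals the local action at a shorter path. Hence there are finitely many local actions.

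If $U=\CCn$, take $\alpha$ to be a letter and $\beta$ to be empty. We obtain $k$ with $h_{a\gamma}=h_\gamma$ for all $a\in X_n$ and $|\gamma|\ge k$. Thus the minimal transducer is synchronizing.
\end{proof}

\begin{corollary}\label{cor:rigid}
Suppose that $V_n\le\Gamma\le H(\CCn)$ and $\Gamma\cong V_n$.
\begin{enumerate}[label=(\alph*)]
\item We have $\Gamma^h=V_n$ for a homeomorphism $h$ induced by a synchronizing transducer.
\item If $\gamma_0,\gamma_1,\dots$ are germs of elements of $\Gamma$ at one point, then $\gamma_i^{-1}\gamma_j\in\V_n$ for some $i<j$.
\end{enumerate}
\end{corollary}
\begin{proof}
Theorem~\ref{thm:rubin} gives $h$ with $\Gamma^h=V_n$. Then $V_n^h\le V_n$, and Lemma~\ref{lem:rational} gives (a).

Suppose that $h^{-1}$ has $m$ local actions. The germs $\gamma_0^h,\dots,\gamma_m^h$ can be written as $\alpha\psi\mapsto\beta_i\psi$ with a common $\alpha$. For some $i<j$, the map $h^{-1}$ has the same local action $S$ at $\beta_i$ and at $\beta_j$. So $(\beta_i\psi)h^{-1}=\delta_i(\psi S)$ and $(\beta_j\psi)h^{-1}=\delta_j(\psi S)$ for some words $\delta_i,\delta_j$. Therefore $\gamma_i^{-1}\gamma_j$ replaces the prefix $\delta_i$ by $\delta_j$.
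\end{proof}

The next lemma lets us pass from germs back to groups.

\begin{lemma}\label{lem:swaps}
Let $f\in H(\CCn)$ fix some cone pointwise. If $h\in H(\CCn)$ carries $\V_n(f)$ onto $\V_n$, then $\gen{V_n,f}^h=V_n$.
\end{lemma}
\begin{proof}
Put $\Gamma=\gen{V_n,f}$. Clearly $\Gamma^h\le V_n$. Let $\gamma:U\to U'$ be a homeomorphism between disjoint clopen sets with germs in $\V_n(f)$. Since swaps generate $V_n$, it is enough to show that $\Gamma$ contains the involution which exchanges $U$ and $U'$ by $\gamma$ and fixes all other points. By compactness, we need only do this with $U$ replaced by a small cone around a given point $\chi\in U$.

Write the germ of $\gamma$ at $\chi$ as a product of germs of $f^{\pm1}$ and elements of $\V_n$. Choose a cone $[\eta]$ which is fixed pointwise by $f$ and avoids the sources and targets of all these factors. Each factor from $\V_n$ is the germ of a swap, or of a product of two swaps, supported away from $[\eta]$. So some $\gamma'\in\Gamma$ fixes $[\eta]$ pointwise and agrees with $\gamma$ on a cone $[\alpha]$ containing $\chi$. We may assume that $[\alpha]$, $[\alpha]\gamma$ and $[\eta]$ are disjoint. If $v$ is the swap of $[\alpha]$ and $[\eta]$, then $v\,v^{\gamma'}v$ is the required involution.
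\end{proof}

\section{Subgroups of \texorpdfstring{$V_n$}{Vn} which are conjugates of \texorpdfstring{$V_n$}{Vn}}\label{sec:sub}

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
Clearly (2) implies (1). We first show that (1) implies the accessibility condition in (3).

Let $C$ be a minimal non-empty set of states closed under transitions. Let $O_C$ be the open set of points having a prefix which leads into $C$. This set is invariant under $V_{\sim_A}$. So the elements whose closed support lies in $O_C$ form a normal subgroup $N_C$. As $C$ is strongly connected, every point of $O_C$ is moved by a swap in $N_C$.

If (1) holds, then $N_C$ has finite index and is finitely generated. Hence $O_C$, being the union of the supports of the generators, is compact. If its complement were non-empty, it would contain a cone. There would then be a second minimal set $C'$, and $N_C\cap N_{C'}$ would be trivial. This is impossible for two finite index subgroups of an infinite group. So $O_C=\CCn$, and $C$ is the set of recurrent states.

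From now on assume that the recurrent states are accessible from one another. They span a strongly connected graph $C$ with $n$ edges leaving each vertex. For some $k$, all words of length $k$ lead into $C$. The other states contribute a nilpotent block to $M_A$, so $\det(I-M_A)=P_{\Omega_C}(1)$.

Choose pairwise incomparable paths $\rho_\alpha$ in $C$, for $\alpha\in X_n^k$, with $\rho_\alpha$ ending at $\pi(\alpha,q_0)$. Send $\alpha\chi$ to the path $\rho_\alpha$ followed by the path labelled $\chi$. This is a homeomorphism from $\CCn$ onto a clopen set $U\subseteq\Omega_C$. It identifies $V_{\sim_A}$ with the group of all homeomorphisms of $U$ with germs in $\V_{\Omega_C}|U$. The orbits of this groupoid are dense, and each of its elements is the germ of a swap or of a product of two swaps. So $V_{\sim_A}$ is locally dense, and $\V_{\Omega_C}|U$ is its groupoid of germs.

If (1) holds, Theorems~\ref{thm:rubin} and~\ref{thm:MM} now give $P_{\Omega_C}(1)=1-n$, which completes (3).

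If (3) holds, then $\BF(\Omega_C)$ has order $n-1$. Since every vertex emits $n$ edges, there is a homomorphism $\BF(\Omega_C)\to\Z/(n-1)$ sending each cone to $1$. It is surjective, hence bijective, and it sends the class of $U$ to $n^k=1$. By Theorem~\ref{thm:MM} we have $V_{\sim_A}=V_n^h$ for some $h\in H(\CCn)$. Lemma~\ref{lem:rational} gives (2).
\end{proof}

\begin{example}
Let $n=2$ and let $A$ count the letter $1$ modulo $m$. Then $M_A-I$ is the permutation matrix of an $m$-cycle, so $\det(I-M_A)=-1$. Hence $V_{\sim_A}$ is conjugate to $V_2$ for every $m$. The case $m=2$ appears in \cite{DO}.
\end{example}

\section{Overgroups of \texorpdfstring{$V_n$}{Vn} which are conjugates of \texorpdfstring{$V_n$}{Vn}}\label{sec:over}

\subsection{Synchronous case}

We need two lemmas. The first is a variant of R\"over's theorem that torsion subgroups of $V_n$ are locally finite \cite{Rov}.

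\begin{lemma}\label{lem:finite}
Let $H\le V_n$ be finitely generated, and suppose that every clopen set has a finite $H$-orbit. Then $H$ is finite, and each of its elements has an open set of fixed points.
\end{lemma}
\begin{proof}
Fix a finite symmetric generating set. Choose $k$ so that each generator is a prefix replacement on each cone of length $k$. The $H$-translates of these cones form a finite family $\mathcal O$.

Let $h=s_1\cdots s_m$ be a product of generators and let $\chi\in\CCn$. There are words $\alpha_0,\dots,\alpha_m$ of length at least $k$ such that $\chi\in[\alpha_0]$ and $s_i$ replaces the prefix $\alpha_{i-1}$ by $\alpha_i$. Choose them with $\alpha_0$ as short as possible. If they were all longer than $k$, they would all end in the same letter, which could be deleted. So some $\alpha_i$ has length $k$, and $[\alpha_0],[\alpha_m]\in\mathcal O$. Thus the elements of $H$ are assembled from a fixed finite set of prefix replacements, and $H$ is finite.

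Near a fixed point, an element of $H$ replaces a prefix by a comparable one. The two prefixes are equal because the element has finite order.
\end{proof}

The second lemma uses the state amalgamations of Williams \cite{Wil}.

\begin{lemma}\label{lem:label}
Let $\varphi$ be a morphism from the graph of a synchronizing automaton over $X_n$ onto a graph $F$. Suppose that $\varphi$ maps the edges leaving each state bijectively to the edges leaving its image. Then the edges of $F$ can be labelled so that $F$ is a synchronizing automaton over $X_n$.
\end{lemma}
\begin{proof}
We use induction on the number of vertices of $F$, the case of one vertex being clear. Otherwise, take two states with different images. By synchronization, there is a longest word after which their images are still different. Call these images $p$ and $p'$. By maximality, the edges leaving $p$ can be matched with those leaving $p'$ so that matched edges have the same target.

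Identify $p$ with $p'$, and identify matched edges. The new graph satisfies the hypothesis, so it has a labelling which synchronizes at some level $j$. Pull this labelling back to $F$. After $j$ letters, the vertex of $F$ is determined up to the ambiguity between $p$ and $p'$. One further letter removes this ambiguity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sync}]
Clearly (2) implies (1).

Assume (1), and take a rational $h$ with $V_n(G)^h=V_n$ from Corollary~\ref{cor:rigid}. Every clopen set has a finite orbit under $G$, and hence under $G^h\le V_n$. By Lemma~\ref{lem:finite}, $G$ is locally finite and its elements have open sets of fixed points.

Let $g\in G$, so that $gh=hv$ with $v\in V_n$. If $\alpha$ is long enough, then $v$ is a single prefix replacement on $[\alpha]h$. Comparing local actions at $\alpha$ gives
\[
g|_\alpha\,h_{\alpha g}=h_\alpha .
\]
As $h_{\alpha g}$ is injective, $g|_\alpha$ is determined by a pair of local actions of $h$. Let $\mathcal N$ be the set of elements which, for some $g\in G$, equal $g|_\alpha$ for infinitely many $\alpha$. It follows that $\mathcal N$ is finite and contains all sufficiently deep sections of each element of $G$. It is also closed under taking sections. So $K=\gen{\mathcal N}$ satisfies (3).

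Assume (3). Then $V_n(G)=V_n(K)$. The fixed point sets of elements of $K$ are clopen. By compactness there is $k\ge1$ such that an element of $K$ which fixes a word $u\in X_n^k$ fixes $[u]$ pointwise.

Let $F$ be the graph whose vertices are the $K$-orbits on $X_n^k$ and whose edges are the $K$-orbits on $X_n^{k+1}$. The orbit of $a_0\cdots a_k$ goes from the orbit of $a_0\cdots a_{k-1}$ to that of $a_1\cdots a_k$. This is well defined because $K$ is self-similar. By the choice of $k$, for each $u\in X_n^k$ the map $a\mapsto(ua)K$ is a bijection from $X_n$ to the edges leaving $uK$.

Consider the synchronizing automaton with state set $X_n^k$ which remembers the last $k$ letters read. Taking orbits maps it onto $F$ as in Lemma~\ref{lem:label}, so we may label $F$ to make it synchronizing. Turn the automaton into a transducer $T$ by letting the state $u$, on reading $a$, write the label of $(ua)K$. Then $T$ is synchronous, invertible and synchronizing. For $g\in K$, the words $u\chi$ and $(u\chi)g$ trace the same path in $F$. Hence
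\begin{equation}\label{eq:inv}
T_u=g|_u\,T_{ug}\qquad(u\in X_n^k,\ g\in K).
\end{equation}

Fix a state $q_0$ and put $h=T_{q_0}$. A germ of $V_n(K)$ can be written as $\alpha u\chi\mapsto\beta(ug)(\chi\,g|_u)$ with $|u|=k$ and $g\in K$. By \eqref{eq:inv}, its conjugate by $h$ replaces the prefix $(\alpha u)h$ by $(\beta(ug))h$. So $V_n(K)^h\le V_n$.

Conversely, a germ of $V_n$ can be written as $\gamma w\psi\mapsto\delta w\psi$, where $w$ is long enough to synchronize $F$. Let $\alpha=(\gamma w)h^{-1}$ and $\beta=(\delta w)h^{-1}$, and let $u$ and $u'$ be the states of $T$ reached on reading these words. The vertices $uK$ and $u'K$ are both ends of paths labelled $w$. So $u'=ug$ for some $g\in K$. By \eqref{eq:inv}, the conjugate of our germ by $h^{-1}$ is
\[
\alpha\chi\mapsto\beta(\chi\,T_uT_{u'}^{-1})=\beta(\chi\,g|_u).
\]
This is a germ of $V_n(K)$, and (2) follows.

Finally, let $G$ be finitely generated. We saw that (1) makes $G$ finite, with open sets of fixed points. Conversely, such a group satisfies (3) with $K=G$.
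\end{proof}

\begin{example}
Every finite self-similar group $G$ which acts freely on $\CCn$ satisfies $V_n(G)\cong V_n$. Freeness is not necessary. Let $n=3$, and let $g$ interchange the letters $0$ and $1$ up to the first occurrence of $2$. Its fixed point set is the cone $[2]$, so $V_3(\gen g)\cong V_3$. If $g'$ interchanges $0$ and $1$ everywhere, then $g'$ has a single fixed point and $V_3(\gen{g'})\not\cong V_3$.
\end{example}

\subsection{Asynchronous case}

The proof above rests on the quotient graph $F$. In the asynchronous case there is no finite group to divide by. The following proposition builds a quotient from an invariant coding instead. Its first step is Kitchens' recoding of right-closing maps \cite[Section 5.1]{LM}.

\begin{proposition}\label{prop:quotient}
Let $g$ be a continuous involution of a Markov shift $\Omega$. Suppose that $c:\Omega\to B^\omega$, with $B$ finite, is continuous and locally injective, and that $\sigma c=c\sigma$ and $gc=c$. Then there are a Markov shift $\Omega'$ and a surjective local homeomorphism $\theta:\Omega\to\Omega'$, commuting with the shifts, with the following properties.
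\begin{enumerate}[label=(\alph*)]
\item For some $\ell$ we have $g\theta\sigma^\ell=\theta\sigma^\ell$.
\item If $\chi\theta=\chi'\theta$, then the germ $\kappa$ from $\chi$ to $\chi'$ with $\kappa\theta=\theta$ is a product of germs of maps $\psi\mapsto(\alpha\psi)g\sigma^{|\alpha|}$.
\item If $\theta$ is injective on a clopen set $U$, then it carries $\V_\Omega(g)|U$ onto $\V_{\Omega'}|U\theta$.
\end{enumerate}
\end{proposition}
\begin{proof}
Choose $w\ge1$ so that $\Omega$ is defined by forbidden words of length at most $w+1$, the first letter of $\chi c$ depends only on the first $w$ letters of $\chi$, and $c$ is injective on cones of length $w$. By compactness, there is $j\ge1$ such that the first $w$ letters of $\chi$ and the first $j+1$ letters of $\chi c$ determine the first $w+1$ letters of $\chi$.

A \emph{cell} is a non-empty set obtained by prescribing the first $w$ letters $u_1\cdots u_w$ of $\chi$ and the first $j$ letters $b_1\cdots b_j$ of $\chi c$. For a cell $Q$ and $b\in B$, let $Q_b$ be the set of $\chi\in Q$ for which the next letter of $\chi c$ is $b$. Suppose that $Q_b$ is non-empty. Its points share a prefix $u_1\cdots u_wa$, so $\sigma$ maps $Q_b$ injectively into the cell given by $(u_2\cdots u_wa,\,b_2\cdots b_jb)$. This map is onto, since prepending $u_1$ to a point of that cell gives a point of $Q_b$.

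Let $E$ be the graph with the cells as vertices, and with an edge labelled $b$ from $Q$ to $Q_b\sigma$ whenever $Q_b\neq\emptyset$. Taking itineraries identifies $\Omega$ with $\Omega_E$. A path is determined by its initial vertex and its labels. The label sequence of $\chi$ is $\chi c\sigma^j$, so $g$ preserves label sequences.

Choose $\ell$ so that the initial vertex of $\chi g$ depends only on the first $\ell$ edges of $\chi$. If $\alpha$ is a path with $|\alpha|\ge\ell$, then $g$ maps $[\alpha]$ into a cone $[\alpha']$, where $\alpha'$ has the same labels as $\alpha$. As $g^2=1$, it maps $[\alpha]$ onto $[\alpha']$. Hence $\psi\mapsto(\alpha\psi)g\sigma^{|\alpha|}$ is a label preserving bijection from the paths leaving the end of $\alpha$ to the paths leaving the end of $\alpha'$. Its inverse has the same form.

Let $\approx$ be the equivalence relation on vertices generated by these pairs of ends. Equivalent vertices emit the same labels, and equal labels lead from them to equivalent vertices. So there is a labelled quotient graph $F=E/{\approx}$, which is strongly connected. Let $\theta:\Omega_E\to\Omega_F=\Omega'$ be the induced map. It maps the paths leaving any vertex bijectively to the paths leaving its image. Properties (a) and (b) hold by construction.

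By (a), every germ of $\V_\Omega(g)$ projects under $\theta$ to a germ of $\V_{\Omega'}$. Conversely, a germ $\sigma^r\sigma^{-s}$ from $\chi\theta$ to $\chi'\theta$ is the projection of a germ $\sigma^r\kappa\sigma^{-s}$ from $\chi$ to $\chi'$, with $\kappa$ as in (b). This proves (c).
\end{proof}

\section{The group \texorpdfstring{$\gen{V_n,f}$}{<Vn,f>} for a set of Wang tiles}\label{sec:tiles}

In view of Theorem~\ref{thm:luk}, Theorem~\ref{thm:undec} follows from the next statement.

\begin{theorem}\label{thm:reduction}
Given $n\ge2$ and a $4$-way deterministic tile set, one can compute the minimal transducer $T$ of a rational involution $f$ of $\CCn$ which fixes a cone pointwise and has the following properties.
\begin{enumerate}[label=(\alph*)]
\item If the tiles do not tile the plane, then $\gen{V_n,f}=V_n(T)$, and this group is conjugate to $V_n$ in $H(\CCn)$.
\item If the tiles do tile the plane, then no subgroup of $H(\CCn)$ containing $\gen{V_n,f}$ is isomorphic to $V_n$.
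\end{enumerate}
\end{theorem}

We first build an involution $g$ of an auxiliary Markov shift. It reads an initial segment of its input as a staircase in a tiling and pushes that staircase across one diagonal of tiles. The use of diagonals of deterministic tiles as a dynamical system goes back to Kari \cite{Kari}. Where the staircase ends, $g$ leaves a mark, and later pushes in the same direction must stop short of it. If there is no tiling, the marks allow us to construct the coding required by Proposition~\ref{prop:quotient}. Some extra letters serve only to give the invariants in Theorem~\ref{thm:MM} the right values.

\subsection{The shift and the involution}

Let $\mathsf N_\tau,\mathsf E_\tau,\mathsf S_\tau,\mathsf W_\tau$ be the north, east, south and west colours of a tile $\tau$. We may assume that no colour occurs on both a horizontal and a vertical side. By adding tiles with four new colours each, we may assume that there are $m\ge3$ tiles. Let $\Lambda$ be the graph on the vertices $1,2$ with adjacency matrix
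\[
\mu=\begin{pmatrix}m&1\\m-2&2\end{pmatrix},\qquad\text{so that}\qquad \det(I-\mu)=1,\quad\det(I+\mu)=2m+5 .
\]
We identify the $m$ loops at the vertex $1$ with the tiles.

Our letters are the edges of a graph $\Delta$, built on the vertices $1,2,3,4$ as follows.
\begin{itemize}
\item Each colour is a loop at $1$.
\item For each edge $\tau$ of $\Lambda$ and each sign $\eps\in\{+,-\}$, there are two paths of length two with the same ends as $\tau$. They are the \emph{plain $\eps$-piece} $p^\eps_\tau$ and the \emph{marked $\eps$-piece} $\bar p^{\,\eps}_\tau$. If $\tau$ is a tile, then
\[
p^+_\tau=\mathsf S_\tau\mathsf E_\tau,\qquad p^-_\tau=\mathsf W_\tau\mathsf N_\tau .
\]
Every other piece consists of two new edges through a new vertex of its own.
\item There are \emph{neutral} edges among the vertices $1,2,3,4$. The colours and the neutral edges together have adjacency matrix $\left(\begin{smallmatrix}A_0&I\\A_1&2I\end{smallmatrix}\right)$. The $2\times2$ matrices $A_0$ and $A_1$ are chosen in Lemma~\ref{lem:det}, with all entries greater than the number of colours.
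\end{itemize}
By determinism, all the pieces are distinct words. Only a colour can be both the first letter of a piece and the second letter of a piece.

Let $\Omega$ be the set of infinite paths in $\Delta$ in which the second letter of a marked $\eps$-piece is never immediately followed by a $(-\eps)$-piece. Any two allowed words can be joined using neutral edges, so $\Omega$ is a Markov shift. Let $D_\eps$ be the clopen set of points which begin with an $\eps$-piece, and put $D=D_+\sqcup D_-$.

The \emph{run} of $\chi\in D_\eps$ is obtained by reading consecutive $\eps$-pieces from the start of $\chi$ for as long as possible, but stopping after the first marked piece. Its \emph{length} is its number of pieces. A finite run is \emph{closed} if its last piece is marked, and \emph{open} otherwise.

Let $g$ fix the points outside $D$. On $D_\eps$, define $g$ according to whether the run is open, closed or infinite:
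\begin{align*}
p^\eps_{\tau_1}\cdots p^\eps_{\tau_{\ell-1}}\,p^\eps_{\tau_\ell}\,\psi&\ \mapsto\ p^{-\eps}_{\tau_1}\cdots p^{-\eps}_{\tau_{\ell-1}}\,\bar p^{\,-\eps}_{\tau_\ell}\,\psi&&(\psi\notin D_\eps),\\
p^\eps_{\tau_1}\cdots p^\eps_{\tau_{\ell-1}}\,\bar p^{\,\eps}_{\tau_\ell}\,\psi&\ \mapsto\ p^{-\eps}_{\tau_1}\cdots p^{-\eps}_{\tau_{\ell-1}}\,p^{-\eps}_{\tau_\ell}\,\psi&&(\psi\notin D_{-\eps}),\\
p^\eps_{\tau_1}p^\eps_{\tau_2}\cdots&\ \mapsto\ p^{-\eps}_{\tau_1}p^{-\eps}_{\tau_2}\cdots .
\end{align*}
The condition in the second line holds automatically in $\Omega$. The first line for $\eps$ is inverse to the second line for $-\eps$, so $g$ is an involution of $\Omega$. It is computed by a transducer which looks one piece ahead, so it is continuous and rational. The runs of $\chi$ and $\chi g$ occupy the same positions. Moreover
\begin{equation}\label{eq:commute}
\chi g\sigma^2\in\{\chi\sigma^2,\ \chi\sigma^2g\}\qquad(\chi\in\Omega).
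\end{equation}
Indeed, the second alternative holds if $\chi$ has a run of length at least two, and the first holds otherwise.

\begin{lemma}\label{lem:det}
One can compute $A_0$ and $A_1$ so that $P_\Omega(1)=1-n$ and $\BF(\Omega)$ is cyclic.
\end{lemma}
\begin{proof}
Let $e_i$ be the indicator function of the points starting at the vertex $i$, and let $d_i^\eps$ be that of the points of $D_\eps$ starting at $i$. Form the columns $e=(e_1,e_2)^{t}$, $e'=(e_3,e_4)^{t}$ and $d^\eps=(d_1^\eps,d_2^\eps)^{t}$. Let $C_0$ be spanned by their entries and by the functions $1_{[b]}$, where $b$ is the second letter of a piece. These functions are linearly independent. To see this, evaluate first at points beginning with a neutral letter, then at points beginning with $b$ and a neutral letter, and then at points of $D$.

Let $a$ be a letter. If $a$ is the first letter of a piece $ab$ and is not a colour, then $L1_{[a]}=1_{[b]}$. If $a$ is the second letter of a marked $\eps$-piece ending at $j$, then $L1_{[a]}=e_j-d_j^{-\eps}$. Otherwise $L1_{[a]}=e_j$, where $a$ ends at $j$. Also $L1_{[ab]}=1_{[b]}$ for every piece $ab$. So $C_0$ is $L$-invariant. For an allowed non-empty word $\alpha$, the function $L^{|\alpha|}1_{[\alpha]}$ is either some $e_j-d_j^{\eps}$ or a sum of functions $1_{[a]}$. Hence Lemma~\ref{lem:compute} applies to $C_0$.

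Write the matrix of $1-L$ with one row for the image of each basis function. We may eliminate a diagonal block of determinant $1$ without changing the determinant or the cokernel. The functions $1_{[b]}$ give an identity block, and eliminating it replaces each $1_{[b]}$ by $L1_{[b]}$ in the other rows. Those rows become
\begin{align*}
e&:\quad (I-A_0-2\mu'-2\mu)e-e'+\mu d^++\mu d^-,\\
e'&:\quad -A_1e-e',\\
d^\eps&:\quad -2\mu e+d^\eps+\mu d^{-\eps},
\end{align*}
where $\mu'$ is $\mu$ with its top left entry replaced by $0$. Eliminating $e'$ leaves
\[
\begin{pmatrix}J&\mu&\mu\\-2\mu&I&\mu\\-2\mu&\mu&I\end{pmatrix},\qquad J=I-A_0+A_1-2\mu'-2\mu .
\]
By the choice of $A_0$ and $A_1$ we can make $J$ any integer matrix.

Subtract the second block row from the third, and add the third block column to the second. The last row becomes $(0,0,I-\mu)$, and we eliminate the block $I-\mu$. Next subtract twice the second row from the first, and add twice the second column to the first. We obtain
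\[
\begin{pmatrix}J'&-2I\\2I&I+\mu\end{pmatrix},\qquad J'=J+4\mu-4I .
\]
Put $q=2m+5$. As $I+\mu$ has an entry equal to $1$, there are $R_1,R_2\in\mathrm{SL}_2(\Z)$ with $R_1(I+\mu)R_2=\mathrm{diag}(1,q)$. Multiply on the left by $\mathrm{diag}(R_2^{-1},R_1)$ and on the right by $\mathrm{diag}(R_1^{-1},R_2)$. The blocks $\pm2I$ are unchanged.

Since $q$ is odd, there are integers $x,y$ with $4x-qy=1-n$. Choose $J$ so that $R_2^{-1}J'R_1^{-1}=\left(\begin{smallmatrix}x-4&1\\y&0\end{smallmatrix}\right)$. Eliminating the entry $1$ of $\mathrm{diag}(1,q)$ leaves
\[
\begin{pmatrix}x&1&0\\y&0&-2\\0&2&q\end{pmatrix}.
\]
This matrix has determinant $4x-qy=1-n$. Its $2\times2$ minors include the coprime numbers $-2$ and $q$, so its cokernel is cyclic.
\end{proof}

\subsection{Staircases and runs}

Let $Z_\eps$ be the set of two-sided infinite paths in $\Delta$ which are concatenations of plain $\eps$-pieces. No letter is both the first letter of such a piece and the second letter of one, so the decomposition into pieces is unique. Replacing each $p^+_\tau$ by $p^-_\tau$ defines a homeomorphism $\Phi:Z_+\to Z_-$ which commutes with the shift. For finite words, write $u\to u'$ if $u$ and $u'$ occupy the same positions in $x$ and $x\Phi$ respectively, for some $x\in Z_+$.

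\begin{lemma}\label{lem:mortal}
The tiles tile the plane if and only if there is a sequence $(x_i)_{i\in\Z}$ in $Z_+$ with $x_i\Phi=x_{i+1}$ for all $i$. If they do not, then there is $N\ge1$ for which there is no chain $u_0\to u_1\to\dots\to u_N$ of words of length $N$.
\end{lemma}
\begin{proof}
In a tiling, consider the tiles with lower left corner $(a,b)$, where $b-a=i$. Their south and east sides form a staircase. Its colours spell a point $x_i\in Z_+$, in which we put the south side of the tile at $(a,b)$ in position $a+b$. The west and north sides of the same tiles form the next staircase, so $x_i\Phi=x_{i+1}$.

Conversely, in such a sequence each $x_i$ lies in $Z_+\cap Z_-$, and so consists of colours. Its pieces describe a diagonal of tiles. The equations $x_i\Phi=x_{i+1}$ say that consecutive diagonals fit together.

If chains exist for all $N$, centre them and pass to a limit. As the graph of $\Phi$ is compact and shift invariant, the limit is a sequence $(x_i)$ as above.
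\end{proof}

In what follows, a letter keeps the number of its original position when we apply $\sigma$ or $g$.

\begin{lemma}\label{lem:runs}
Suppose that $\chi\in D_\eps$ and $\chi'=\chi g\sigma\in D$. Then $\chi'\in D_\eps$, and the following hold.
\begin{enumerate}[label=(\alph*)]
\item If the run of $\chi$ is open, then the run of $\chi'$ is open and shorter. It ends before the marked piece created by $g$.
\item If the run of $\chi'$ is closed, then the run of $\chi$ is closed and shorter.
\end{enumerate}
\end{lemma}
\begin{proof}
The runs of $\chi g$ and $\chi'$ are offset by one position. So each letter in their overlap is the first letter of one piece and the second letter of another, and is therefore a colour. In particular, the first letter of $\chi'$ is a colour which ends a $(-\eps)$-piece. It is horizontal if $\eps=+$ and vertical if $\eps=-$. In either case it can only begin an $\eps$-piece.

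If the run of $\chi$ is open, then the run of $\chi g$ ends with a marked piece. This piece misses the overlap, so the run of $\chi'$ ends before it. That run then lies in the overlap and contains no marked piece. This proves (a).

If the run of $\chi'$ is closed, then its marked piece misses the overlap. So the run of $\chi$ ends before this piece and is shorter. It is not open, by (a).
\end{proof}

For $\chi\in\Omega$, let $O_j(\chi)$ be the set of images of $\chi$ under all words in $\sigma$ and $g$ in which $\sigma$ occurs exactly $j$ times. Since $g^2=1$, only finitely many words are needed, and
\begin{equation}\label{eq:O}
O_j(\chi g)=O_j(\chi).
\end{equation}
The next lemma is the main step. It says that, if there is no tiling, these sets are determined locally and are uniformly separated.

\begin{lemma}\label{lem:local}
Suppose that there is no tiling. Take $N$ as in Lemma~\ref{lem:mortal}, and put $k=3N$ and $r=3N(N+1)$. Then, for all $\chi\in\Omega$:
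\begin{enumerate}[label=(\alph*)]
\item $O_j(\chi)=O_k(\chi\sigma^{j-k})$ for all $j\ge k$;
\item if $\psi\in O_k(\chi)$ has the same first $r$ letters as $\chi\sigma^k$, then $\psi=\chi\sigma^k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\psi\in O_j(\chi)$ with $\psi\ne\chi\sigma^j$. Among the words with $j$ occurrences of $\sigma$ taking $\chi$ to $\psi$, choose one with the fewest occurrences of $g$. Subject to this, choose one with these occurrences as far to the right as possible. Then each $g$ is applied to a point of $D$, and there is no factor $gg$. By \eqref{eq:commute} there is no factor $g\sigma^2$. So the word is
\[
\sigma^s(g\sigma)^{t-1}g\,\sigma^{\delta},\qquad t\ge1,\quad\delta\in\{0,1\},\quad s+t-1+\delta=j .
\]
For $1\le i\le t$, call the run of $\chi\sigma^s(g\sigma)^{i-1}$ the $i$th run. It begins at position $s+i$.

We claim that $t<3N$. By Lemma~\ref{lem:runs}, all the runs have the same sign. The closed runs come first, with strictly increasing lengths, and the open runs come last, with strictly decreasing lengths. Suppose that $t\ge3N$. Then for $N<i\le2N$ the $i$th run has length greater than $N$. Its first $N$ pieces are plain both before and after $g$ is applied, and they cover the positions $s+2N,\dots,s+3N-1$. The successive words in these positions form a chain of $N$ arrows, read forwards if the sign is $+$ and backwards if it is $-$. This contradicts the choice of $N$, and proves the claim.

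For (a), the claim gives $s\ge j-t\ge j-k$, so $\psi\in O_k(\chi\sigma^{j-k})$. This set also contains $\chi\sigma^j$. The reverse inclusion is clear.

For (b), take $j=k$, and suppose that $\psi\ne\chi\sigma^k$ although they agree in the positions $k+1,\dots,k+r$. Every run begins at or before position $k+1$, and some run extends beyond position $k+r$. Divide these $r$ positions into $3N$ intervals of length $N+1$. Since $t<3N$, one of the intervals does not contain the last position of any run. Let $Y$ consist of its first $N$ positions.

Each run either ends before $Y$, or covers $Y$ by pieces other than its last. So each application of $g$ either leaves the word in $Y$ alone or changes it by one arrow, always in the same direction. The second case occurs at least once. The initial and final words in $Y$ are equal, so we have a non-empty closed chain of arrows between words of length $N$. Repeating it contradicts the choice of $N$.
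\end{proof}

\begin{proposition}\label{prop:notiling}
If there is no tiling, then $g$ satisfies the hypothesis of Proposition~\ref{prop:quotient}, and the resulting shift $\Omega'$ has $P_{\Omega'}(1)=1-n$.
\end{proposition}
\begin{proof}
Let $B$ be the set of all sets of words of length $r+1$. Define the $i$th letter of $\chi c$ to be the set of prefixes of length $r+1$ of the points of
\[
O_{k+i-1}(\chi)=O_k(\chi\sigma^{i-1}).
\]
The right hand side shows that $c$ is continuous and commutes with the shifts. The left hand side and \eqref{eq:O} show that $gc=c$.

Suppose that $\chi\ne\chi'$ have the same first $k+r$ letters and that $\chi c=\chi'c$. After shifting both, we may assume that they first differ in their $(k+r+1)$st letter. As $\chi'\sigma^k\in O_k(\chi')$, some $\psi\in O_k(\chi)$ has the same first $r+1$ letters as $\chi'\sigma^k$. This contradicts Lemma~\ref{lem:local}(b). So $c$ is locally injective, and Proposition~\ref{prop:quotient} provides $\theta:\Omega\to\Omega'$.

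We now compare periodic points, which we identify with two-sided periodic sequences. For an eventually periodic $\chi$, let $\chi^\infty$ be the periodic sequence which agrees with $\chi$ in all large positions. Then $(\chi g)^\infty=\chi^\infty$ unless $\chi$ has an infinite run, in which case $(\chi g)^\infty=\chi^\infty\Phi^{\pm1}$. By Proposition~\ref{prop:quotient}(b), periodic points with the same image under $\theta$ therefore lie in one orbit of the partial bijection $\Phi$.

Conversely, let $x\in Z_+$ be periodic. A suffix of $x$ which begins with one of its pieces is mapped by $g$ to the corresponding suffix of $x\Phi$. By Proposition~\ref{prop:quotient}(a), $x\theta$ and $x\Phi\theta$ agree eventually. Being periodic, they are equal.

By Lemma~\ref{lem:mortal}, every orbit of $\Phi$ is a finite chain, and so has exactly one point outside $Z_+$. Also, every periodic point of $\Omega'$ is the image of a periodic point, because its finite fibre is mapped into itself by a power of $\sigma$. Hence $\theta$ is a shift equivariant bijection from the periodic points of $\Omega$ outside $Z_+$ to the periodic points of $\Omega'$.

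Finally, $Z_+$ is conjugate to the two-sided path space of $\Lambda$ with each edge subdivided in two. So \eqref{eq:zeta} gives
\[
P_\Omega(t)=P_{\Omega'}(t)\,\det(I-t^2\mu).
\]
Put $t=1$, and use Lemma~\ref{lem:det} and $\det(I-\mu)=1$.
\end{proof}

\subsection{Transfer to Cantor space}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
By Lemma~\ref{lem:det}, $P_\Omega(1)=1-n$ and $\BF(\Omega)\cong\Z/(n-1)$. Every element of $\BF(\CCn)$ is the class of a proper non-empty clopen set. So Theorem~\ref{thm:MM} gives a homeomorphism $\iota$ from $\Omega$ onto a proper clopen set $U\subset\CCn$ which carries $\V_\Omega$ onto $\V_n|U$. By Lemma~\ref{lem:rational}, both $\iota$ and $\iota^{-1}$ are rational.

Such a map can be found by an algorithm. The groupoid $\V_\Omega$ is generated by the restrictions of $\sigma$ to the cones of length one. If $U$ is a union of cones of length $\ell$, then $\V_n|U$ is generated by the prefix replacements between the cones in $U$ of lengths $\ell$ and $\ell+1$. Enumerate all choices of $U$, of transducers for $\iota$ and $\iota^{-1}$, and of finite tables of prefix replacements for the conjugates of these generators. For each choice, test whether the transducers define mutually inverse maps between $\Omega$ and $U$, and whether the tables are correct. These are decidable conditions on finite transducers, and some choice passes the test.

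Let $f$ equal $\iota^{-1}g\iota$ on $U$ and the identity elsewhere. It is a rational involution which fixes a cone pointwise, and we can compute its minimal transducer $T$. Since $f$ has trivial germs outside $U$, the map $\iota$ carries $\V_\Omega(g)$ onto $\V_n(f)|U$. The states of $T$ are the local actions of $f$, and one of them is the identity. So $V_n(T)$ contains $\gen{V_n,f}$, and all its germs lie in $\V_n(f)$.

\medskip\noindent\emph{Proof of (a).}
Take $\theta:\Omega\to\Omega'$ as in Proposition~\ref{prop:notiling}. Choose a cone $[\eta]\subseteq U$ such that $\theta$ is injective on $[\eta]\iota^{-1}$. The map
\[
h_0:\chi\mapsto(\eta\chi)\iota^{-1}\theta
\]
is a homeomorphism from $\CCn$ onto a clopen set $W\subseteq\Omega'$. By Proposition~\ref{prop:quotient}(c), it carries $\V_n(f)$ onto $\V_{\Omega'}|W$.

As $\V_n\subseteq\V_n(f)$, each set $[\alpha]h_0$ has the same class in $\BF(\Omega')$ as $W$. Every clopen subset of $W$ is a disjoint union of such sets. By irreducibility, every cone of $\Omega'$ has the same class as a cone inside $W$. So the class of $W$ generates $\BF(\Omega')$. This group has order $n-1$, because $P_{\Omega'}(1)=1-n$.

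Theorem~\ref{thm:MM} now gives a homeomorphism $W\to\CCn$ carrying $\V_{\Omega'}|W$ onto $\V_n$. Composing it with $h_0$, we obtain $h\in H(\CCn)$ which carries $\V_n(f)$ onto $\V_n$. By Lemma~\ref{lem:swaps},
\[
V_n=\gen{V_n,f}^h\le V_n(T)^h\le V_n .
\]

\medskip\noindent\emph{Proof of (b).}
Fix a tiling. Let $\chi\in\Omega$ be a suffix of one of its staircases, beginning with a south side. Every point $\chi(g\sigma)^i$, $i\ge0$, is again such a suffix, and so lies in $D_+$.

Suppose that some overgroup of $\gen{V_n,f}$ in $H(\CCn)$ is isomorphic to $V_n$. Apply Corollary~\ref{cor:rigid}(b) to the germs of the maps $(g\sigma)^i$ at $\chi$, transported by $\iota$. After replacing $\chi$ by some $\chi(g\sigma)^i$, we find $t\ge1$ such that $(g\sigma)^t$ is a prefix replacement near $\chi$.

Let $\chi_\ell$ consist of the first $\ell$ pieces of $\chi$, followed by a neutral loop repeated forever. Then $\chi_\ell\to\chi$. So, for large $\ell$, we have $\chi_\ell(g\sigma)^i\in D_+$ for $0\le i<t$. The run of $\chi_\ell$ is open, and the first application of $g$ creates a marked piece in the positions $2\ell-1$ and $2\ell$. By Lemma~\ref{lem:runs}(a), the later applications of $g$ do not reach this piece. Thus $\chi_\ell(g\sigma)^t$ contains a marked piece whose distance from the start tends to infinity with $\ell$, while $\chi_\ell$ contains no marked piece. This is impossible for a prefix replacement.
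\end{proof}

\section{Open Problems}\label{sec:open}

\begin{enumerate}[label=\textbf{Q\arabic*.}]
\item Is it decidable whether $V_n(T)\cong V_n$ when $T$ is synchronous?
\end{enumerate}

We have not settled this. For a finite automaton group, one can list the elements and check whether their fixed point sets are open. So Theorem~\ref{thm:sync} reduces the question to the finiteness problem for automaton groups \cite{GNS}, which to our knowledge is open. The involution of Section~\ref{sec:tiles} has to look ahead in order to place its mark, so our construction does not apply to this case.

\begin{enumerate}[label=\textbf{Q\arabic*.},start=2]
\item For finite self-similar groups $G$ and $H$, when is $V_n(G)\cong V_n(H)$?
\end{enumerate}

Theorem~\ref{thm:sync} shows that the groups whose elements all have open fixed point sets account for exactly one isomorphism class. Some isomorphisms outside this class are given in \cite{BDJ}.

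\end{document}
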